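\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Exact simulation of RBM by rounding]{Exact Simulation of
Multidimensional\\ Reflected Brownian Motion by Rounding}
\author{Claude}
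\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blanchet and Murthy that
multidimensional reflected Brownian motion (RBM) can be sampled exactly at
a fixed time. We locate one coefficient in the L\'evy--Ciesielski expansion
of the driving path that moves the target without changing the reflection
term. The target then becomes a vector that can be approximated to any
tolerance, plus independent uniform noise. Such a sum is sampled by
rounding to a randomly shifted lattice. The proof needs no acceptance /
rejection step, no conditional density and no formula for the extrema of a
Brownian bridge.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the exact simulation of reflected Brownian motion (RBM)
in the orthant. The process was constructed by Harrison and Reiman
\cite{HR}, and it is the heavy traffic limit of open queueing networks
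\cite{Reiman,CY}. Blanchet and Murthy \cite{BM} proved that its value at a
fixed time can be sampled without bias. Our purpose is to give a simpler
proof of their theorem.

\medskip
\noindent\textbf{RBM and the Skorokhod map.}
Let $R=I-Q^\top$, where $Q$ is a non-negative $d\times d$ matrix with zero
diagonal and spectral radius below one. For every right-continuous path
$\bx$ with left limits and $\bx(0)\ge \mathbf 0$, there is exactly one pair
$(\by,\bl)$ of right-continuous paths with left limits such that
\begin{equation}\label{eq:SP}
\by=\bx+R\bl\ge \mathbf 0,\qquad
\bl(0)=\mathbf 0,\qquad \ell_i\text{ is non-decreasing},\qquad
\int y_i\,d\ell_i=0
\end{equation}
for $i=1,\dots,d$, and the pair is continuous if $\bx$ is; see \cite{HR}
and \cite[Chapter 7]{CY}. We write $\by=S(\bx)$ and call $\bl$ the
regulator. RBM is the process $\bY=S(\bX)=\bX+R\bL$ driven by
\[
\bX(t)=\by_0+\bmu t+\sigma\mathbf B(t),
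\]
where $\by_0\ge\mathbf 0$, $\bmu\in\mathbb R^d$, the matrix $\sigma$ is
invertible, and $\mathbf B$ is a standard $d$-dimensional Brownian motion.

The regulator is not an ordinary drift, so samplers built on Girsanov's
theorem, such as \cite{BR}, do not apply to $\bY$. Special methods exist in
one dimension \cite{MG} and in planar wedges \cite{BK}. The general
multivariate samplers of \cite{BZ,BJL} are designed for diffusions on
$\mathbb R^d$, with no boundary.

\medskip
\noindent\textbf{Our contribution.}
We reprove \cite[Theorem 1]{BM} in the following form. As usual, an
algorithm may draw independent uniform variables and compute exactly with
real numbers. Ours uses arithmetic, comparisons, integer parts, square
roots, logarithms and cosines.

\begin{theorem}\label{thm:main}
For every deterministic $T>0$ there is an algorithm that stops with
probability one and returns a random vector with the law of $\bY(T)$.
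\end{theorem}

The proof in \cite{BM}, which is the only earlier one we know, first finds
an interval around $T$ on which no reflection occurs. For this it uses the
$\ve$-strong algorithm of \cite{BPR}, which tracks the extrema of Brownian
bridges. The conditional density of the last Brownian increment is then a
combination of products of infinite series. Lipschitz estimates for these
series make an acceptance / rejection test decidable.

We keep two ideas from \cite{BM}: looking for an interval without
reflection, and refining an approximation until a discrete decision is
certain. What changes is the information on which we condition. With our
choice the remaining randomness is exactly \emph{uniform}, so there is no
density to compute or estimate, and a single rounding finishes the job.

The tools we combine are known. The rounding identity in
Lemma~\ref{lem:round} is subtractive dithering \cite{Roberts,Schuchman}.
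Applying it to a Gaussian variable written as a mixture of uniforms is the
layered multishift coupler of Wilson \cite{Wilson}; see \cite{FG} for the
form with a $\chi_3$ scale. Controlling a wavelet expansion by first
sampling its last large coefficient is the method of Blanchet and Chen
\cite{BC}, and Lemma~\ref{lem:radii} is an elementary version of it. Our
contribution is to see that deleting one suitably chosen coefficient
reduces Theorem~\ref{thm:main} to dithering. We prove all of these steps
below. Like the algorithm of \cite{BM}, ours has infinite expected running
time (Section~\ref{sec:cost}).

\section{Overview of the sampling scheme}

Vectors are set in boldface, and $\one=(1,\dots,1)^\top$. We write
$|\cdot|$ for the maximum norm and for the matrix norm it induces.
Inequalities and integer parts of vectors are taken coordinatewise.

The process $t\mapsto\bY(3Tt)$ is an RBM with parameters $3T\bmu$ and
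$\sqrt{3T}\sigma$. We may therefore work on $[0,1]$ and assume that $T=1/3$.
The point of this choice is that $T$ is not a dyadic rational.

\subsection{Sampling by rounding: an introduction}

Suppose that we want to sample $a+U$, where $U$ is uniform on $[-1,1]$ and
the number $a$ can only be approximated. The point of the lattice
$U+2\mathbb Z$ nearest to $a$ has the required law, and a good enough
approximation of $a$ tells us which point that is. Here is the general
statement.

\begin{lemma}\label{lem:round}
Let $\bA$ be a random vector and $M$ an invertible random matrix. Let $\bU$
be uniform on $[-1,1]^d$ and independent of $(\bA,M)$. Put
$\bW=\frac12(M^{-1}\bA-\bU+\one)$.
\begin{itemize}
\item[a)] The vector $M(\bU+2\lfloor\bW\rfloor)$ has the same law as
$\bA+M\bU$.
\item[b)] Suppose that $|\bA_n-\bA|\le\ve_n\to0$. Put
$\bW_n=\frac12(M^{-1}\bA_n-\bU+\one)$ and $\eta_n=\frac12|M^{-1}|\ve_n$.
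Almost surely,
\begin{equation}\label{eq:test}
\lfloor\bW_n-\eta_n\one\rfloor=\lfloor\bW_n+\eta_n\one\rfloor
\end{equation}
for all large $n$. Whenever \eqref{eq:test} holds,
$\lfloor\bW_n\rfloor=\lfloor\bW\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $(\bA,M)$. For real $a$, the map
$u\mapsto u+2\lfloor(a-u+1)/2\rfloor$ sends $u$ to the unique point of
$u+2\mathbb Z$ in $(a-1,a+1]$. It cuts $(-1,1]$ into at most two intervals
and translates them so that they tile $(a-1,a+1]$. Hence
$\bU+2\lfloor\bW\rfloor$ is uniform on $M^{-1}\bA+[-1,1]^d$, which proves
a). For b), the vectors $\bW_n\pm\eta_n\one$ enclose $\bW$ and converge to
it, and almost surely no coordinate of $\bW$ is an integer.
\end{proof}

\subsection{An outline of the application to RBM}

It remains to write $\bY(T)=\bA+M\bU$ as in Lemma~\ref{lem:round}. We
expand $\bX$ in tent functions whose coefficients are uniform variables
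times random scales. We reveal the coefficients level by level until we
know that $\bY$ avoids the boundary on the dyadic interval containing $T$,
\emph{whatever the values of the remaining uniform variables}. The tent
over that interval has not been revealed yet, and it affects $\bY(T)$ only
by a translation. Its uniform variable will be $\bU$, and $\bA$ will be the
value of the RBM with this tent deleted.

We use three standard facts about reflection. For completeness they are
proved in the Appendix.
\begin{itemize}
\item[F1)] With $\kappa=2|R^{-1}|$, for every $t$,
\[
\sup_{s\le t}|S(\bx)(s)-S(\bx')(s)|\le\kappa\sup_{s\le t}|\bx(s)-\bx'(s)|.
\]
\item[F2)] If $\bx$ is a step path with finitely many jumps, then $S(\bx)$
is a step path that jumps only when $\bx$ does. It can be computed in
finitely many operations.
\item[F3)] Almost surely, $Y_i(T)>0$ for every $i$.
\end{itemize}

\section{The exact sampling scheme}

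\subsection{The preconditioning step}

\subsubsection{Generating the driving Brownian motion}
Let $h_0(t)=t$. For $l\ge0$ and $k=2^l+j$ with $0\le j<2^l$, let $h_k$ be
the symmetric tent function with support $[j2^{-l},(j+1)2^{-l}]$ and height
$2^{-l/2-1}$. We say that it has level $l$; its slopes are $\pm2^{l/2}$.
The L\'evy--Ciesielski theorem \cite[Chapter 3]{Steele} states that
$\sum_{k\ge0}h_k(t)\boldsymbol\xi_k$ is a standard Brownian motion on
$[0,1]$ if the $\boldsymbol\xi_k$ are independent standard Gaussian vectors.

Let $\rho$ have the $\chi_3$ law, that is, the law of the Euclidean length
of a standard Gaussian vector in $\mathbb R^3$. The product of $\rho$ and
an independent uniform variable on $[-1,1]$ is standard Gaussian, since its
density is
\[
\int_{|x|}^\infty\frac1{2r}\sqrt{\frac2\pi}\,r^2e^{-r^2/2}\,dr
=\frac{e^{-x^2/2}}{\sqrt{2\pi}}.
\]
So we may take $\boldsymbol\xi_k=D_k\bU_k$, where the $D_k$ are diagonal
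with independent $\chi_3$ entries and the $\bU_k$ are uniform on
$[-1,1]^d$, all independent. The next lemma supplies a bound for all the
$D_k$ in advance.

\begin{lemma}\label{lem:radii}
One can simulate a finite random number $C$, and then $D_0,D_1,\dots$ one
at a time, so that $(D_k)_{k\ge0}$ has the law just described and
\begin{equation}\label{eq:env}
|D_k|\le C\sqrt{l+1}\qquad\text{whenever } l\ge0\text{ and } k<2^{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_1,V_2,\dots$ be independent and uniform on $(0,1)$, and let $K$ be
the last index $j$ with $V_j\le j^{-2}$. Then
\[
\Pr(K\le m)=\prod_{j>m}(1-j^{-2})=\frac m{m+1},
\]
so $K$ can be drawn first, as the integer part of the reciprocal of a
uniform variable. Given $K$, the $V_j$ are independent. They are uniform on
$(0,1)$ for $j<K$, on $(0,j^{-2})$ for $j=K$, and on $(j^{-2},1)$ for
$j>K$. We draw $V_1,\dots,V_K$ and set $c=\min_{j\le K}V_j$; the other
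$V_j$ are drawn when needed. Note that $V_j\ge c/j^2$ for every $j$.

With further independent variables $\Theta_m$ uniform on $(0,2\pi)$, define
$\rho_m\ge0$ by
\[
\rho_m^2=-2\log V_{2m-1}-2\cos^2(\Theta_m)\log V_{2m}.
\]
By the Box--Muller formula the two terms have laws $\chi^2_2$ and
$\chi^2_1$, so the $\rho_m$ are independent $\chi_3$ variables. Set
$D_k=\operatorname{diag}(\rho_{kd+1},\dots,\rho_{kd+d})$ and
$C=2\sqrt{\log(16d^2/c)}$. If $m\le2^{l+1}d$, then
\[
\rho_m^2\le4\log(4m^2/c)\le C^2+4l\log4\le(l+1)C^2.\qedhere
\]
\end{proof}

\subsubsection{Approximating the RBM}
For any sequence $u=(\mathbf u_k)_{k\ge0}$ in $[-1,1]^d$, define
\[
\bX^u(t)=\by_0+\bmu t+\sigma\sum_{k\ge0}h_k(t)D_k\mathbf u_k,\qquad
\bX^u_n(t)=\bX^u\big(2^{-n}\lfloor2^nt\rfloor\big).
\]
The series converges uniformly by \eqref{eq:env}. Put $\bY^u=S(\bX^u)$ and
$\bY^u_n=S(\bX^u_n)$. Let $U=(\bU_k)_{k\ge0}$ be a sequence of independent
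uniform vectors, independent of $C$ and the $D_k$. Then $\bY^U$ is the RBM,
and from now on $\bY=\bY^U$.

\begin{lemma}\label{lem:approx}
The path $\bY^u_n$ is constant on each interval $[j2^{-n},(j+1)2^{-n})$ and
can be computed from $(D_k,\mathbf u_k)_{k<2^n}$. For every $u$,
\[
\sup_{t\le1}|\bY^u(t)-\bY^u_n(t)|\le
\ve_n:=\kappa\big(|\bmu|+10C|\sigma|\big)\sqrt{n+1}\,2^{-n/2}.
\]
\end{lemma}

\begin{proof}
Tents of level $l\ge n$ vanish on the grid $2^{-n}\mathbb Z$, so the first
claim follows from F2. Let $s=2^{-n}\lfloor2^nt\rfloor$. At each level, at
most one tent takes different values at $s$ and $t$. We bound the
difference using the slope if $l<n$ and the height if $l\ge n$. By
\eqref{eq:env},
\[
|\bX^u(t)-\bX^u(s)|\le|\bmu|2^{-n}+C|\sigma|\Big(2^{-n}
+\sum_{l<n}\sqrt{l+1}\,2^{l/2-n}+\sum_{l\ge n}\sqrt{l+1}\,2^{-l/2-1}\Big).
\]
Since $\sqrt{n+j+1}\le(j+1)\sqrt{n+1}$, the expression in parentheses is at
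most $\sqrt{n+1}\,2^{-n/2}$ times
$1+\sum_{j\ge1}2^{-j/2}+\frac12\sum_{j\ge0}(j+1)2^{-j/2}<10$. Now apply F1.
\end{proof}

\subsubsection{Deleting one tent}
Let $k_n=2^n+\lfloor2^nT\rfloor$ be the index of the tent of level $n$ that
lies over $T$. Define
\begin{equation}\label{eq:N}
N=\min\big\{n\ge0:\ \text{every coordinate of }\bY^U_n(T)
\text{ exceeds }\ve_n\big\}.
\end{equation}
Since $\ve_n\to0$ and $\bY^U_n(T)\to\bY(T)$, fact F3 shows that $N<\infty$
almost surely. Let $\tilde U$ be the sequence $U$ with its entry of index
$k_N$ replaced by $\mathbf 0$, and set
\begin{equation}\label{eq:AM}
\bU=\bU_{k_N},\qquad M=h_{k_N}(T)\,\sigma D_{k_N},\qquad
\bA=\bY^{\tilde U}(T).
\end{equation}
As $T$ is not dyadic, $h_{k_N}(T)>0$, so $M$ is almost surely invertible.

\begin{lemma}\label{lem:split}
We have $\bY(T)=\bA+M\bU$. Moreover, $\bU$ is uniform on $[-1,1]^d$ and
independent of $H=(C,(D_k)_{k\ge0},N,\tilde U)$, and hence of $(\bA,M)$.
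\end{lemma}

\begin{proof}
Let $s=2^{-N}\lfloor2^NT\rfloor$. The sequences $U$ and $\tilde U$ agree at
all indices below $2^N$. Thus $\bY^U_N=\bY^{\tilde U}_N$, and this path is
constant on $[s,T]$. By Lemma~\ref{lem:approx} and \eqref{eq:N}, all
coordinates of both $\bY^U$ and $\bY^{\tilde U}$ are positive on $[s,T]$.
Neither regulator increases there. The two driving paths agree on $[0,s]$,
so $\bY^U(s)=\bY^{\tilde U}(s)$ by F1. Therefore
\[
\bY^U(T)-\bY^{\tilde U}(T)=\bX^U(T)-\bX^{\tilde U}(T)=M\bU.
\]

For the second claim, fix $n$. The event $\{N=n\}$ depends on $U$ only
through the entries of index below $2^n$, whereas $k_n\ge2^n$. On this
event, $H$ does not involve $\bU_{k_n}$ either. So for bounded measurable
$f$ and $g$,
\[
\E\big[f(H)g(\bU);\,N=n\big]=\E\big[f(H);\,N=n\big]\;\E\big[g(\bU_0)\big].
\]
Summing over $n$ completes the proof.
\end{proof}

\subsection{The rounding step}

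Algorithm~\ref{alg} collects the steps. Each $D_k$ and $\bU_k$ is drawn
once, when it is first needed, and is then stored.

\begin{algorithm}[ht]
\caption{An exact sample of $\bY(T)$, with time scaled so that $T=1/3$.}
\label{alg}
\begin{enumerate}
\item[1)] Draw $C$ as in Lemma~\ref{lem:radii}.
\item[2)] For $n=0,1,\dots$, compute $\bY^U_n(T)$ until all its coordinates
exceed $\ve_n$. Call this level $N$, and form $\bU$ and $M$ as in
\eqref{eq:AM}.
\item[3)] For $n=N,N+1,\dots$, compute $\bA_n=\bY^{\tilde U}_n(T)$, and
then $\bW_n$ and $\eta_n$ as in Lemma~\ref{lem:round}, until
\eqref{eq:test} holds.
\item[4)] Return $M(\bU+2\lfloor\bW_n\rfloor)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 1 and each iteration of Steps 2 and 3 take finitely many operations,
by Lemmas~\ref{lem:radii} and~\ref{lem:approx}. Step 2 ends because
$N<\infty$ almost surely. Lemma~\ref{lem:approx} with $u=\tilde U$ gives
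$|\bA_n-\bA|\le\ve_n$, and Lemma~\ref{lem:split} gives the independence
required in Lemma~\ref{lem:round}. Hence Step 3 ends almost surely, and the
output has the law of $\bA+M\bU=\bY(T)$.
\end{proof}

\section{A note on computational complexity}\label{sec:cost}

The expected running time of Algorithm~\ref{alg} is infinite, since Step 1
already draws $K$ variables and $\E K=\infty$. The rounding step is
expensive as well. Given $H$, the fractional parts of the coordinates of
$\bW_n$ are independent and uniform. So \eqref{eq:test} fails at level $n$
with conditional probability $1-\max(1-2\eta_n,0)^d$, which is of order
$\sqrt n\,2^{-n/2}$. For fixed $d$, the work at that level is of order
$2^n$. This is the same imbalance that is found for the acceptance test in
\cite[Section 4]{BM}, and we claim no improvement in complexity.

\section{Conclusions}

One tent function near time $T$ carries enough uniform noise to remove the
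whole discretization error from an approximation of RBM. The argument uses
the reflection only through F1--F3 and the fact that the regulator is
constant away from the boundary. Since $\by_0$ and $T$ are arbitrary, the
Markov property extends the sampler to any finite set of times. Finite
expected cost has recently been achieved for elliptic diffusions without
boundary \cite{BJL}. We do not know whether it can be achieved for RBM in
general.

\appendix
\section*{Appendix}

We prove F1--F3. Note that $R^{-1}=\sum_{m\ge0}(Q^\top)^m$ has non-negative
entries. By comparison with this series, each principal submatrix $R_J$ is
invertible, and $R_J^{-1}=\sum_{m\ge0}(Q_J^\top)^m\ge I$ entrywise.

\begin{proof}[Proof of F1]
Skorokhod's one-dimensional formula, applied to each coordinate of
\eqref{eq:SP}, gives $\bl(t)=\sup_{s\le t}(Q^\top\bl(s)-\bx(s))^+$. Let
$e=\sup_{s\le t}|\bx(s)-\bx'(s)|$, and let $\boldsymbol\delta$ have
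coordinates $\sup_{s\le t}|\ell_i(s)-\ell_i'(s)|$. Then
$\boldsymbol\delta\le Q^\top\boldsymbol\delta+e\one$, and so
$\boldsymbol\delta\le eR^{-1}\one$. On $[0,t]$ the reflected paths
therefore differ coordinatewise by at most
$e\one+(I+Q^\top)\boldsymbol\delta\le2eR^{-1}\one$.
\end{proof}

\begin{proof}[Proof of F2]
Keep $\by$ and $\bl$ constant between the jumps of $\bx$. At a jump time
$t$, put $\bq=\by(t-)+\bx(t)-\bx(t-)$. Increase $\bl$ by a vector
$\bz\ge\mathbf 0$ such that $\bq+R\bz\ge\mathbf 0$ and
$\bz^\top(\bq+R\bz)=0$, and set $\by(t)=\bq+R\bz$. Such a $\bz$ exists: it
is the jump of the regulator of a path that jumps from $\mathbf 0$ to
$\bq$. Its support $J$ determines it through $\bz_J=-R_J^{-1}\bq_J$, so it
is found by trying the $2^d$ subsets $J$. The resulting pair solves
\eqref{eq:SP}, and uniqueness gives $\by=S(\bx)$.
\end{proof}

\begin{proof}[Proof of F3]
Fix a non-empty set $J$ and put $\mathbf w^\top=\one^\top R_J^{-1}$, so
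that $\mathbf w\ge\one$. Suppose that $Y_i(T)=0$ exactly for $i\in J$. For
$t<T$ close to $T$, the $L_i$ with $i\notin J$ are constant on $[t,T]$, and
hence
\[
\mathbf w^\top\big(\bX_J(T)-\bX_J(t)\big)
=-\mathbf w^\top\bY_J(t)-\one^\top\big(\bL_J(T)-\bL_J(t)\big)\le0.
\]
As a function of $T-t$, the left side is a Brownian motion started at zero,
with constant drift and positive variance. Almost surely it takes positive
values at arbitrarily small times. So each of the finitely many sets $J$
occurs with probability zero.
\end{proof}

\end{document}
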